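\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Wd}{W(\dd)}
\newcommand{\la}{\lambda}
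\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cohomology of the Lie Pseudoalgebra $W(\dd)$]
{Cohomology of the Lie Pseudoalgebra $W(\dd)$ and\\
Goncharova's Theorem in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle
\tableofcontents

\section{Introduction}

Lie conformal algebras \cite{K} encode the commutators of chiral fields
in one variable. Their counterparts in several variables are
\emph{Lie pseudoalgebras} \cite{BD,BDK}. Here one fixes a Lie algebra
$\dd$ of finite dimension $N$, with a basis $\{\pa_i\}$, and considers
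modules $L$ over $H=U(\dd)$ with a bracket
$L\ot L\to(H\ot H)\ot_H L$. The basic example is $\Wd=H\ot\dd$, whose
annihilation algebra is the Lie algebra $W_N$ of formal vector fields.
For $N=1$ it is the Virasoro conformal algebra.

Bakalov, D'Andrea and Kac classified the irreducible finite
$\Wd$-modules in \cite{BDK1}. Apart from $N-1$ families coming from the
de Rham complex, they are \emph{tensor modules} $\T(\Pi,U)$, where $\Pi$
and $U$ are irreducible finite-dimensional modules over $\dd$ and
$\gl\,\dd$. The introduction of \cite{BDK1} ends with the problem of
computing the cohomology of $\Wd$ and of its subalgebras.

For $N=1$ this problem was solved by Bakalov, Kac and Voronov \cite{BKV}.
An irreducible module of conformal weight $\Delta$ can have nonzero
cohomology only when $1-\Delta$ is a pentagonal number $(3k^2\pm k)/2$.
Behind this lies Goncharova's computation \cite{Go} of the homology of
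the Lie algebra of vector fields on the line that vanish to second order
at the origin.

The same Lie algebra in $N$ variables, which we denote by $\nn$
(it is $L_1(N)$ in \cite{Fu}), governs the general case. We show in
Theorem~\ref{tred} that
\begin{equation}\label{eintro}
\coh^\bullet\bigl(\Wd,\T(\Pi,U)\bigr)\simeq
\coh^\bullet(\dd,\Pi)\ot\coh^\bullet(\gl_N)\ot
\Hom_{\gl_N}\bigl(\coh_\bullet(\nn),U\bigr).
\end{equation}
For integers $\la_1\ge\dots\ge\la_N$, let $U_\la$ be the irreducible
$\gl_N$-module of highest weight $\la$, normalized so that
$U_{(1,0,\dots,0)}=\dd^*$. Let $b_q(\la)$ be its multiplicity in
$\coh_q(\nn)$, and put $b(\la)=\sum_q b_q(\la)$. By \eqref{eintro}, the
problem is to find these numbers.

For $N\ge2$, little is known about them. The multiplicities of the modules
$\ext^p\dd^*$ go back to Gelfand and Fuks (see \cite{Fu}). Khoroshkin
\cite{Kh} computed the cohomology of $W_N$ with coefficients in symmetric
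powers of the coadjoint module. Theorems of Fuks and Dotsenko (see
\cite{D}) give $b_q(\la)$ when $N$ is large compared with $q$ and $\la$.
Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved Gelfand's conjecture
that each $\coh_q(\nn)$ is finite dimensional. Some low-degree
multiplicities for $N=2$ enter the work of Gui and Williams \cite{GW}.
To our knowledge, no analogue of Goncharova's theorem was known for any
$N\ge2$, nor was it known how often $b(\la)$ is nonzero.

The goal of this paper is to address both questions, for every $N\ge2$.
Our first main result (Theorem~\ref{tmain1}) gives the homology in all
degrees on an unbounded region of weights, which contains part of the
boundary of the support of $b$. Put
\begin{equation*}
j=-(\la_2+\dots+\la_N),\qquad r=\lfloor j/(N-1)\rfloor,
\end{equation*}
and assume that $j\ge0$ and
$\la_1\le (r+2)j-\frac12(N-1)r(r+1)+r$. Then:

\begin{enumerate}
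\item[(a)]
$b(\la)\ne0$ if and only if the numbers $\la_i-i$ $(2\le i\le N)$ are
distinct modulo $N$ and, for some $k\ge0$,
\begin{equation*}
\la_1=j+\frac1{2N}\Bigl(j^2+\sum_{i=2}^N\la_i(\la_i-2i+2)\Bigr)
+\frac{3k^2\pm k}2\,;
\end{equation*}
\item[(b)]
in this case $b(\la)=1$, and $U_\la$ occurs in degree
\begin{equation*}
q=j+k+\sum_{2\le a<b\le N}
\Bigl\lfloor\frac{\la_a-\la_b+b-a}N\Bigr\rfloor .
\end{equation*}
\end{enumerate}
Thus in several variables the pentagonal numbers are joined by the affine
Weyl group of $\fsl_{N-1}$. The weights in (a) form a Zariski dense set.

Our second main result (Theorem~\ref{tmain2}) shows that away from the
boundary the picture is entirely different. Fix $\varepsilon>0$ and put
\begin{equation*}
\psi(\la)=(N+1)\bigl(N\zeta(N+1)\,\la_1\dotsm\la_N\bigr)^{1/(N+1)} .
\end{equation*}
Then for all $\la$ outside a set of density zero:

\begin{enumerate}
\item[(c)]
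$b(\la)\ne0$ if and only if $\la_N\ge0$;
\item[(d)]
if $\la_N\ge0$, then
\begin{equation*}
\cos\frac{\pi}{N+1}-\varepsilon\;\le\;\frac{\log b(\la)}{\psi(\la)}
\;\le\;(1-2^{-N})^{1/(N+1)}+\varepsilon .
\end{equation*}
\end{enumerate}
Both constants in (d) tend to $1$ as $N\to\infty$. The lower one vanishes
only for $N=1$, where by Goncharova's theorem almost no weight occurs.
We prove the analogues of (c) and (d) for all four Cartan series $W$, $S$,
$H$ and $K$. The cohomology of $\Wd$ with trivial coefficients is given in
Corollary~\ref{ctriv}.

The idea of the proof of (a) and (b) is that, near the boundary, the
vector fields $x^k\pa/\pa y_a$ fill a Fermi sea. The chain complex then
becomes that of a current algebra with coefficients in a level one module,
and the theorems of Garland--Lepowsky \cite{GL} and Goncharova apply.
Level one modules also appear in the representation theory of vector
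fields on a torus \cite{BF}. The proof of (c) and (d) rests on an asymptotic
formula for the Euler characteristic. Generating functions of this kind
were used for Hamiltonian vector fields by Perchik \cite{P}. Our estimates
follow the saddle point method used by Wright for plane partitions
\cite{W}, except that the dominant saddle points are complex, as they are
for superconformal indices \cite{CCMM}.

This does not settle the problem of \cite{BDK1} completely. We have no
closed formula for $b_q(\la)$ outside the region of Theorem~\ref{tmain1},
and (d) suggests that there is no simple one. We do not treat the $N-1$
families of de Rham type. For the series $S$, $H$ and $K$, our statements
concern only the Lie algebras of vector fields.

\section{Basic Definitions}

This section fixes the notation and states the results that we quote. The
ground field $\kk$ is algebraically closed of characteristic $0$. Cochains
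of linearly compact Lie algebras are always continuous. For a trace form
$\chi$ on a Lie algebra, $\kk_\chi$ denotes the corresponding
$1$-dimensional module.

\subsection{The Lie Pseudoalgebra $\Wd$ and Its Tensor Modules}

The pseudobracket of $\Wd=H\ot\dd$ is given, for $a,b\in\dd$, by
\begin{equation*}
[(1\ot a)*(1\ot b)]=(1\ot1)\ot_H(1\ot[a,b])
-(1\ot a)\ot_H(1\ot b)+(b\ot1)\ot_H(1\ot a).
\end{equation*}
Its annihilation algebra is $\W=H^*\ot\dd$. The continuous dual $\W^*$ is a
free $H$-module. A $\Wd$-module is the same thing as a discrete module
over $\g=\dd\ltimes\W$. We need the following facts from
\cite[Sections 3.2 and 3.3]{BDK1}.

The Lie algebra $\W$ has a filtration $\W=\W_{-1}\supset\W_0\supset\cdots$,
and it is isomorphic to $W_N$ with its standard filtration. We have
$\W_0/\W_1\simeq\gl\,\dd$, acting in the standard way on
$\W/\W_0\simeq\dd$. There is a homomorphism $\gamma\colon\dd\to\W$ such that
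the elements $\pa-\gamma(\pa)$ form a subalgebra $\widetilde\dd\simeq\dd$
commuting with $\W$. Hence $\g=\widetilde\dd\oplus\W$ as a Lie algebra. The
subalgebra $\N=\widetilde\dd\oplus\W_0$ satisfies $\g=\dd\oplus\N$ as a
vector space.

Let $\Pi$ and $U$ be finite-dimensional modules over $\dd$ and $\gl\,\dd$.
By \cite[Section~6.1]{BDK1}, the tensor module $\T(\Pi,U)=H\ot\Pi\ot U$ is
\begin{equation}\label{etens}
\T(\Pi,U)\simeq\Ind_{\N}^{\g}
\bigl((\Pi\ot\kk_{-\tr\ad})\boxtimes(U\ot\kk_{\tr})\bigr),
\end{equation}
where $\W_1$ acts trivially on the inducing module. This may be taken as
the definition.

\subsection{Cohomology}

The complex $C^\bullet(L,V)$ of a Lie pseudoalgebra $L$ with coefficients in
a module $V$ is defined in \cite[Section~15]{BDK}. It is shown there that,
for $L=\Wd$,
\begin{equation}\label{ecoh}
C^\bullet(\Wd,V)\simeq C^\bullet(\W,V)\big/\dd\cdot C^\bullet(\W,V),
\qquad C^q(\W,V)=\ext^q\W^*\ot V .
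\end{equation}
This is the only description that we use.

Let $\nn$ be the Lie algebra of polynomial vector fields in $t^1,\dots,t^N$
whose coefficients vanish to second order at $0$. Its completion is $\W_1$.
We identify $\gl\,\dd=\gl_N$ with the linear vector fields, so that the
$t^i$ span $\dd^*$. Weights are eigenvalues of the fields
$t^i\pa/\pa t^i$. Thus $t^\alpha\pa/\pa t^i$ has weight $\alpha-e_i$, where
$\{e_i\}$ is the standard basis of $\ZZ^N$. The positive roots are
$e_i-e_k$ with $i<k$. The notation $U_\la$, $b_q(\la)$ and $b(\la)$ is that
of the introduction.

\subsection{Three Classical Theorems}\label{sclass}

Let $\uu\subset\gl_N$ be spanned by the fields $t^i\pa/\pa t^1$ with $i\ge2$.
By Kostant's theorem \cite{Ko}, for $0\le p\le N-1$ the space
$\coh_p(\uu,U_\la)$ is the irreducible $(\gl_1\oplus\gl_{N-1})$-module of
highest weight
\begin{equation}\label{ekost}
(\la_{p+1}-p\,;\ \la_1+1,\dots,\la_p+1,\la_{p+2},\dots,\la_N).
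\end{equation}

Let $L(\Lambda)$ be an integrable irreducible highest weight module over the
affine Lie algebra $\widehat{\fsl}_n$. We choose the loop variable $x$ so
that $x\,\fsl_n[x]$ acts by creation operators. By the theorem of Garland
and Lepowsky \cite{GL}, $\coh_p(x\,\fsl_n[x],L(\Lambda))$ is the direct sum
of the irreducible graded $\fsl_n$-modules with highest weights
$w(\Lambda+\widehat\rho\,)-\widehat\rho$. Here $w$ runs over the elements of
length $p$ in the affine Weyl group for which this weight is dominant
for $\fsl_n$.

Let $\rr=\Span\{x^{k+1}\pa_x\}_{k\ge1}$, graded by $k$. By Goncharova's
theorem \cite{Go}, for $k\ge1$ the space $\coh_k(\rr)$ is $2$-dimensional,
with basis vectors of degrees $(3k^2\pm k)/2$. Of course,
$\coh_0(\rr)=\kk$ has degree $0$.

\section{Reduction to the Lie Algebra $\nn$}

In this section we prove \eqref{eintro}. The argument is a form of
Poincar\'e duality along $\dd$. For $N=1$, compare \cite{BKV}.

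\subsection{The Extended Annihilation Algebra}

Consider $\delta=\ext^N\dd$ as a $\g$-module through $\g/\W=\dd$. The complex
$C^\bullet(\g,V\ot\delta)$ is the total complex of the double complex
$C^a(\dd,C^q(\W,V)\ot\delta)$. For every $\dd$-module $M$ we have
\begin{equation}\label{epd}
\coh^a(\dd,M\ot\delta)\simeq\coh_{N-a}(\dd,M),
\end{equation}
which is $M/\dd M$ for $a=N$. By \eqref{ecoh}, projection to the component
$a=N$ therefore gives a morphism of complexes
\begin{equation*}
\pi\colon C^{\bullet+N}(\g,V\ot\delta)\to C^\bullet(\Wd,V).
\end{equation*}

\begin{lemma}\label{lshift}
The map $\pi$ induces isomorphisms
$\coh^{q+N}(\g,V\ot\delta)\simeq\coh^q(\Wd,V)$ for all $q\ge0$.
\end{lemma}

\begin{proof}
The tensor product of a free $H$-module with any $H$-module is free. Hence,
for $q\ge1$, the module $C^q(\W,V)$ is a direct summand of a free one. By
\eqref{epd}, the term $E_1^{q,a}=\coh^a(\dd,C^q(\W,V)\ot\delta)$ of the
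spectral sequence vanishes unless $a=N$ or $q=0$. The row $a=N$ is the
complex $C^\bullet(\Wd,V)$. The remaining terms have total degree less than
$N$, and all differentials starting at them have zero target.
\end{proof}

\begin{corollary}\label{ctriv}
For all $q\ge0$ we have
\begin{equation*}
\coh^q(\Wd,\kk)\simeq\bigoplus_{i=0}^N\coh_i(\dd)\ot\coh^{q+i}(W_N).
\end{equation*}
In particular, $\coh^q(\Wd,\kk)=0$ for $1\le q\le N$, and
$\coh^{N+1}(\Wd,\kk)\ne0$ if and only if $\dd$ is unimodular.
\end{corollary}

\begin{proof}
Apply the K\"unneth formula to $\g=\widetilde\dd\oplus\W$ and use
\eqref{epd}. By the theorem of Gelfand and Fuks \cite[Section~2.2]{Fu},
$\coh^p(W_N)$ is zero for $1\le p\le2N$ and nonzero for $p=2N+1$.
\end{proof}

\subsection{Cohomology of Tensor Modules}

\begin{lemma}\label{lind}
Let $R$ be a finite-dimensional discrete $\N$-module, and let
$V=\Ind_\N^\g R$. Then there is an isomorphism of complexes
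\begin{equation*}
C^\bullet(\Wd,V)\simeq
C^\bullet\bigl(\N,R\ot(\kk_{\tr\ad}\boxtimes\kk_{-\tr})\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $v$ be a generator of $\ext^N(\g/\N)^*$, viewed as an $N$-cochain on $\g$.
Put
\begin{equation*}
C'=(v\wedge\ext\g^*)\ot R\ot\delta\ \subset\ C^\bullet(\g,V\ot\delta).
\end{equation*}
Since $\N$ is a subalgebra, $v\wedge\ext\g^*$ is stable under the differential
of $\ext\g^*$. The rest of the differential is $\sum_i(z^i\wedge)\ot z_i$, where
$\{z_i\}$ is a topological basis adapted to $\g=\dd\oplus\N$ and $\{z^i\}$ is
the dual basis. If $z_i\in\dd$, then $z^i\wedge v=0$. If $z_i\in\N$, then
$z_i$ preserves $R\ot\delta$. Thus $C'$ is a subcomplex, and
\begin{equation*}
C'\simeq C^{\bullet-N}\bigl(\N,R\ot\delta\ot\ext^N(\g/\N)^*\bigr).
\end{equation*}
The $\N$-module $\delta$ is $\kk_{\tr\ad}\boxtimes\kk$. Since
$\g/\N\simeq\W/\W_0$, the $\N$-module $\ext^N(\g/\N)^*$ is
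$\kk\boxtimes\kk_{-\tr}$.

It remains to see that $\pi$ is bijective on $C'$. Restriction identifies
$(\g/\dd)^*$ with $\W^*$, so $C'$ is identified with $\ext\W^*\ot R$. Up to
sign, $\pi$ becomes the natural map
\begin{equation*}
\ext\W^*\ot R\to(\ext\W^*\ot H\ot R)\big/\dd\cdot(\ext\W^*\ot H\ot R).
\end{equation*}
This is bijective, because $M\simeq(M\ot H)/\dd(M\ot H)$ for every
$\dd$-module $M$.
\end{proof}

\begin{theorem}\label{tred}
Let $\Pi$ be a finite-dimensional $\dd$-module, and let $U$ be an irreducible
finite-dimensional $\gl\,\dd$-module. Then \eqref{eintro} holds. In particular,
the cohomology of $\T(\Pi,U)$ vanishes unless $U\simeq U_\la$ for some
$\la\in\ZZ^N$, and
\begin{equation*}
\sum_q z^q\dim\coh^q\bigl(\Wd,\T(\Pi,U_\la)\bigr)
=P_\Pi(z)\,\prod_{i=1}^N(1+z^{2i-1})\,\sum_q b_q(\la)z^q ,
\end{equation*}
where $P_\Pi$ is the Poincar\'e polynomial of $\coh^\bullet(\dd,\Pi)$.
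\end{theorem}

\begin{proof}
The characters in \eqref{etens} and in Lemma~\ref{lind} cancel. Hence the
cohomology is $\coh^\bullet(\dd,\Pi)\ot\coh^\bullet(\W_0,U)$. Now
$\W_0=\gl_N\ltimes\W_1$, and $\gl_N$ acts semisimply on the cochains. So the
Hochschild--Serre theorem gives (cf.\ \cite[Section~2.2]{Fu})
\begin{equation*}
\coh^\bullet(\W_0,U)\simeq\coh^\bullet(\gl_N)\ot
\Hom_{\gl_N}(\coh_\bullet(\nn),U).\qedhere
\end{equation*}
\end{proof}

\section{Homology near the Boundary}

In this section $N\ge2$ and $n=N-1$. We write $x=t^1$ and $y_a=t^{a+1}$ for
$1\le a\le n$. The \emph{$x$-degree} and the \emph{$y$-degree} are the
eigenvalues of $x\pa_x$ and of $\sum_a y_a\pa_{y_a}$. A weight is written as
$(m;\mu)$ with $m\in\ZZ$ and $\mu\in\ZZ^n$. Our main result is
Theorem~\ref{tmain1}.

\subsection{Passing to Highest Weights}

Let $\uu=\Span\{y_a\pa_x\}$ be as in Section~\ref{sclass}, and put
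$\mm=\uu\ltimes\nn$. The Lie algebra $\gl_1\oplus\gl_n$ acts on $\mm$.

\begin{lemma}\label{lhw}
Let $\la=(m;\mu)$ be dominant. Then $b_q(\la)$ is the multiplicity in
$\coh_q(\mm)$ of the irreducible $(\gl_1\oplus\gl_n)$-module of highest weight
$(m;\mu)$.
\end{lemma}

\begin{proof}
Consider the spectral sequence
$\coh_p(\uu,\coh_q(\nn))\Rightarrow\coh_{p+q}(\mm)$. For $p\ge1$, the first
entry of \eqref{ekost} is smaller than the second. Since $m\ge\mu_1$, the
highest weight $(m;\mu)$ occurs only for $p=0$, and there it comes only from
$U_\la$.
\end{proof}

Let $\mm=\bigoplus_{s\ge-1}\mm_s$ be the grading by $y$-degree. Then
\begin{equation*}
\mm_{-1}=\Span\{x^k\pa_{y_a}\}_{k\ge2},\qquad
\mm_0=\rr\ltimes\cc,\qquad
\cc=\Span\{x^ky_a\pa_{y_b}\}_{k\ge1}\simeq x\,\gl_n[x].
\end{equation*}
All elements of $\mm_0$ have positive $x$-degree, and all elements of $\mm$ have
$x$-degree at least $-1$.

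Fix $j\ge0$, and write $j=nr+p$ with $0\le p<n$. The smallest $x$-degree in
$\ext^j\mm_{-1}$ is
\begin{equation*}
E(j)=n\bigl(2+3+\dots+(r+1)\bigr)+p(r+2)=(r+2)j-\tfrac12nr(r+1).
\end{equation*}
Each further factor adds at least $r+2$ to this minimum. Therefore
\begin{equation}\label{egap}
E(j+s)-s\ge E(j)+r+1\qquad\text{for all } s\ge1 .
\end{equation}

\subsection{The Semi-infinite Wedge}

Let $\F_j$ be the semi-infinite wedge space of charge $j$ built on the vectors
$x^k\pa_{y_a}$, $k\in\ZZ$. Its basis consists of the wedges $e_S$ indexed by the
subsets $S\subset\ZZ\times\{1,\dots,n\}$ that differ from
$S_0=\{(k,a)\mid k\le1\}$ in a finite set and satisfy
$|S\setminus S_0|-|S_0\setminus S|=j$. The weight of $e_S$ is the sum of the
weights indexed by $S\setminus S_0$ minus the sum of those indexed by
$S_0\setminus S$. This defines the action of the diagonal matrices.

The other root vectors of $\gl_n$ and the elements of $\mm_0$ act on wedges by the
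Leibniz rule, with only finitely many nonzero terms. None of them lowers the
exponent of $x$, so no central term appears. Thus $\F_j$ is a module over
$(\gl_1\oplus\gl_n)\ltimes\mm_0$, of $y$-degree $-j$.

\begin{lemma}\label{lfock}
In $y$-degree $-j$ and in $x$-degrees at most $E(j)+r$, there is an isomorphism
of $(\gl_1\oplus\gl_n)$-modules
\begin{equation*}
\coh_q(\mm)\simeq\coh_{q-j}(\mm_0,\F_j).
\end{equation*}
\end{lemma}

\begin{proof}
Take a monomial in $\ext\mm$ of $y$-degree $-j$. Suppose that its factors from
$\bigoplus_{i\ge1}\mm_i$ have total $y$-degree $s\ge1$. There are at most $s$ such
factors, and there are exactly $j+s$ factors from $\mm_{-1}$. The $x$-degree of
the monomial is then at least $E(j+s)-s$, which is out of our range by
\eqref{egap}. Hence, in our range, the chain complex of $\mm$ is
$\ext\mm_0\ot\ext^j\mm_{-1}$. As $\mm_{-1}$ is abelian, this is the chain complex
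of $\mm_0$ with coefficients in $\ext^j\mm_{-1}$, shifted by $j$.

The operators from $\mm_0$ and $\gl_n$ do not decrease $s=|S_0\setminus S|$. So the
wedges with $s\ge1$ span a submodule $\F_j'$, and
$\F_j/\F_j'\simeq\ext^j\mm_{-1}$. A wedge with $s\ge1$ has $x$-degree at least
$E(j+s)-s$. By \eqref{egap}, the complex $\ext\mm_0\ot\F'_j$ is zero in our range.
\end{proof}

We recall the structure of $\F_j$ over the current algebra; see \cite{Fr} and
\cite[Lecture~9]{KR}. The action of $\cc$ extends to an irreducible level one
representation of $\widehat{\gl}_n$, and
\begin{equation}\label{ebf}
\F_j\simeq L(\Lambda)\ot B .
\end{equation}
Here $L(\Lambda)$ is an integrable irreducible $\widehat{\fsl}_n$-module of level
one. The factor $B$ is the Fock module of the Heisenberg algebra, and it is free
of rank one over the enveloping algebra of the center $x\,\kk[x]$ of $\cc$. The
lowest $x$-degree in $\F_j$ is $E(j)$. The corresponding subspace is the
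irreducible $\gl_n$-module of highest weight
\begin{equation*}
\mu^0=(\underbrace{-r,\dots,-r}_{n-p},\underbrace{-r-1,\dots,-r-1}_{p}).
\end{equation*}

\subsection{Computation of the Homology}

Call a dominant weight $\mu\in\ZZ^n$ \emph{regular} if the numbers $\mu_a-a$ are
distinct modulo $N$. For $\mu$ with $\sum_a\mu_a=-j$, set
\begin{equation}\label{eQ}
Q(\mu)=j+\frac1{2N}\Bigl(j^2+\sum_{a=1}^n\mu_a(\mu_a-2a)\Bigr),\qquad
\ell(\mu)=\sum_{a<b}\Bigl\lfloor\frac{\mu_a-\mu_b+b-a}N\Bigr\rfloor .
\end{equation}

\begin{lemma}\label{lcur}
The $\gl_n$-module $\coh_\bullet(\cc,\F_j)$ is multiplicity free. Its highest
weights are the regular $\mu$ with $\sum_a\mu_a=-j$. The summand of highest
weight $\mu$ has homological degree $\ell(\mu)$ and $x$-degree $Q(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{ebf} and the freeness of $B$, we have
$\coh_\bullet(\cc,\F_j)\simeq\coh_\bullet(x\,\fsl_n[x],L(\Lambda))$. We make the
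Garland--Lepowsky theorem explicit. (For $n=1$ there is only the summand
$\mu=\mu^0$.)

Put $\nu=\mu-(1,2,\dots,n)$, and define $\nu^0$ in the same way from $\mu^0$. The
weight $\Lambda+\widehat\rho$ has level $1+n=N$. So the affine Weyl group acts on
the vectors $\nu$ by permutations and by translations by $N$ times the root
lattice. The entries of $\nu^0$ are $-(r+1),\dots,-(r+N)$, with $-(r+N-p)$ omitted.
Hence $\nu^0$ lies inside the fundamental alcove and has trivial stabilizer.

Any $n$ distinct residues modulo $N$ omit exactly one residue, and this residue is
determined by their sum. It follows that the orbit of $\nu^0$ consists of all
integer vectors that have the same sum as $\nu^0$ and have distinct entries modulo
$N$. Its strictly decreasing members correspond to the regular $\mu$. This gives
the list of summands, each occurring once.

The length of the element taking $\nu^0$ to $\nu$ is the number of walls
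$\nu_a-\nu_b\in N\ZZ$ separating the two vectors, and this is $\ell(\mu)$. The affine
Weyl group preserves the invariant form, so the $x$-degree of the summand is
\begin{equation}\label{edeg}
E(j)+\frac{|\nu|^2-|\nu^0|^2}{2N}.
\end{equation}
To see that this equals $Q(\mu)$, we need the identity
\begin{equation*}
|\nu^0|^2+j^2-\sum_{a=1}^na^2=2N\bigl(E(j)-j\bigr).
\end{equation*}
It is clear for $j=0$. When $j$ is replaced by $j+1$, one entry of $\nu^0$ changes
from $-(r+N-p-1)$ to $-(r+N-p)$. The left-hand side then grows by
$2(r+N-p)+2j=2N(r+1)$, and so does the right-hand side.
\end{proof}

\begin{lemma}\label{lvir}
We have
$\coh_\bullet(\mm_0,\F_j)\simeq\coh_\bullet(\rr)\ot\coh_\bullet(\cc,\F_j)$
as graded $(\gl_1\oplus\gl_n)$-modules.
\end{lemma}

\begin{proof}
The action of $\rr$ on $\coh_\bullet(\cc,\F_j)$ commutes with $\gl_n$ and raises the
$x$-degree. By Lemma~\ref{lcur}, each irreducible $\gl_n$-module occurs in at most
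one $x$-degree, so this action is zero. Hence the Hochschild--Serre spectral
sequence of the ideal $\cc$ has
\begin{equation*}
E^2_{k,l}=\coh_k(\rr)\ot\coh_l(\cc,\F_j).
\end{equation*}
Its differentials commute with $\gl_n$ and change $l$. Each irreducible
$\gl_n$-module occurs for at most one $l$, so they all vanish.
\end{proof}

\begin{theorem}\label{tmain1}
Let $N\ge2$, and let $\la=(\la_1;\mu)\in\ZZ^N$ be dominant. Put
$j=-(\la_2+\dots+\la_N)$ and $r=\lfloor j/(N-1)\rfloor$. Assume that $j\ge0$ and
\begin{equation}\label{ewin}
\la_1\le(r+2)j-\tfrac12(N-1)r(r+1)+r .
\end{equation}
If $\mu$ is regular and $\la_1-Q(\mu)=(3k^2\pm k)/2$ for some integer $k\ge0$, then
\begin{equation*}
b_q(\la)=\begin{cases}1&\text{for } q=j+\ell(\mu)+k,\\0&\text{otherwise.}\end{cases}
\end{equation*}
In all other cases $b_q(\la)=0$ for every $q$.
\end{theorem}

\begin{proof}
Condition \eqref{ewin} says that $\la_1\le E(j)+r$. By Lemmas \ref{lhw} and
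\ref{lfock}, $b_q(\la)$ is the multiplicity of the highest weight $(\la_1;\mu)$ in
$\coh_{q-j}(\mm_0,\F_j)$. This is given by Lemmas \ref{lcur} and \ref{lvir} and by
Goncharova's theorem. The numbers $(3k^2\pm k)/2$ are pairwise distinct, apart from
the double value at $k=0$.
\end{proof}

Together with Theorem~\ref{tred}, this gives the whole cohomology of $\Wd$ with
coefficients in $\T(\Pi,U_\la)$ for these $\la$.

\begin{example}
Let $N=2$, $j\ge0$ and $\la=\bigl(\frac12j(j+3)+e,\,-j\bigr)$ with $e\le j$. Then
$U_\la$ occurs in $\coh_\bullet(\nn)$ exactly when $e=(3k^2\pm k)/2$, and then once,
in degree $j+k$. So Goncharova's theorem reappears along the parabola $e=0$, on
segments of growing length.
\end{example}

\begin{remark}
Replace $\mu$ by $\mu-(1,\dots,1)$. This preserves regularity and, by \eqref{edeg},
the difference $Q(\mu)-E(j)$, while $r$ grows by $1$. Hence, for every regular $\mu$
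and every $k$, all sufficiently large shifts of $\mu$ give dominant weights
satisfying \eqref{ewin}. In particular, the weights for which
Theorem~\ref{tmain1} gives a nonzero answer are Zariski dense.
\end{remark}

The stability theorem of Fuks says that, for fixed $q$ and $\la$ and large $N$, the
multiplicity $b_q(\la)$ vanishes unless $\sum_i\la_i=q$ (see \cite{D}). This fails
from degree $N$ on.

\begin{corollary}
For every $q\ge N$ there is a weight $\la$ with $b_q(\la)\ne0$ and
\begin{equation*}
\sum_i\la_i>q,\qquad \sum_i\la_i\ge\frac{q^2}{2(N-1)} .
\end{equation*}
\end{corollary}

\begin{proof}
Take $j=q=nr+p$ and $\la=(E(q);\mu^0)$. Then
$\sum_i\la_i=E(q)-q=(r+1)(\frac12nr+p)$, and both inequalities follow.
\end{proof}

\section{Homology for Generic Weights}

In this section we treat the four Cartan series at once. Our main result is
Theorem~\ref{tmain2}.

\subsection{Weights of the Positive Part}

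Let $N\ge2$. From now on, $\nn$ is the part of positive degree, for the standard
grading, in the Lie algebra of polynomial vector fields of type $W_N$, $S_N$, $H_N$
($N$ even) or $K_N$ ($N$ odd). The group $GL_N$ acts on $\nn$ in the first two cases,
and the conformal symplectic group acts in the last two. Let $\Lambda$ be the
character lattice of its diagonal torus, of rank $l$. It is generated by the weights
$w_1,\dots,w_N$ of the coordinate functions. For dominant $\la\in\Lambda$, we define
$b_q(\la)$ and $b(\la)$ as before. Put
\begin{equation*}
C=\sum_a\RR_{\ge0}\,w_a,\qquad
D=\{s\in\Lambda_\RR^*\mid\pr{w_a}{s}>0\text{ for all }a\}.
\end{equation*}
The open cone $D$ is nonempty, because the $w_a$ have positive degree.

By an \emph{orthant} with base $\beta\in\Lambda$ we mean a multiset
\begin{equation*}
\Bigl\{\beta+\sum_{a\in A}k_aw_a\Bigm|k_a\in\ZZ_{\ge0}\Bigr\},
\qquad A\subset\{1,\dots,N\},
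\end{equation*}
indexed by the tuples $(k_a)$. It is \emph{full} if $|A|=N$. The multiset $\Phi_+$ of
weights of $\nn$ is a finite union of orthants. The number $\kappa$ of full ones is
$N$, $N-1$, $1$, $1$ for the types $W$, $S$, $H$, $K$, respectively. For $W$, $H$ and
$K$ this is seen from the monomial bases. For $S_N$, the weight $\alpha\in\ZZ^N$ has
multiplicity $N-1$ if all $\alpha_i\ge0$, and multiplicity $1$ if one entry is $-1$
and the others are nonnegative. Discarding the finitely many weights of nonpositive
degree does not change $\kappa$.

\begin{proposition}\label{pout}
A closed cone that meets $C$ only at $0$ contains only finitely many $\la$ with
$b(\la)\ne0$.
\end{proposition}

\begin{proof}
For $s\in D$, only finitely many $\alpha\in\Phi_+$ have $\pr{\alpha}{s}<0$. So
$\pr{\cdot}{s}$ is bounded below on the weights of $\ext\nn$. Every vector outside $C$
is negative on some $s\in D$. Now use the compactness of the unit sphere of the given
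cone.
\end{proof}

Define
\begin{equation*}
G(\tau)=\frac{\kappa\,\zeta(N+1)}{\pr{w_1}{\tau}\dotsm\pr{w_N}{\tau}},\qquad
\psi(\xi)=\min_{s\in D}\bigl(\pr{\xi}{s}+G(s)\bigr),
\end{equation*}
for $\xi$ in the interior of $C$. The Hessian $G''$ is positive definite on $D$. The
minimum is attained at a unique point $s(\xi)$, determined by $\xi=-\nabla G(s)$, and
$\xi\mapsto s(\xi)$ is a diffeomorphism onto $D$. The function $\psi$ is homogeneous of
degree $N/(N+1)$. For type $W$, the inequality of arithmetic and geometric means gives
the formula for $\psi$ in the introduction.

\subsection{The Generating Function}

Let $\Phi$ be the union of $\Phi_+$ and the set of negative roots, and put
\begin{equation*}
F(\tau)=\prod_{\alpha\in\Phi}\bigl(1-e^{-\pr{\alpha}{\tau}}\bigr)
=\sum_{\la\in\Lambda}\chi(\la)\,e^{-\pr{\la}{\tau}} .
\end{equation*}
Both expressions converge absolutely for $\re\tau\in D$. By Weyl's character formula,
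\begin{equation}\label{echi}
\chi(\la)=\sum_q(-1)^qb_q(\la)\qquad\text{for dominant }\la .
\end{equation}

Let $K\subset D$ be compact. An orthant is the union of its translate by $w_a$, for
$a\in A$, and of an orthant of smaller dimension. Repeating this splitting, we write
$\Phi$ as the union of a finite multiset and finitely many orthants with
$A\ne\emptyset$, whose bases satisfy
\begin{equation*}
\pr{\beta}{s}\ge\sum_{a=1}^N\pr{w_a}{s}\qquad\text{for all }s\in K .
\end{equation*}
Exactly $\kappa$ of these orthants are full. If $\re\tau=hs$ with $h>0$ and $s\in K$,
such an orthant contributes to $\log F(\tau)$ the series
\begin{equation}\label{elog}
-\sum_{k\ge1}\frac1k\,
\frac{e^{-k\pr{\beta}{\tau}}}{\prod_{a\in A}\bigl(1-e^{-k\pr{w_a}{\tau}}\bigr)} .
\end{equation}
The absolute value of its $k$-th term is at most
\begin{equation}\label{edom}
\frac1k\prod_{a\in A}\frac1{e^{kh\pr{w_a}{s}}-1}
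\le\frac{h^{-|A|}}{k^{|A|+1}\prod_{a\in A}\pr{w_a}{s}} .
\end{equation}
In particular, the orthants that are not full contribute $O(h^{1-N})$.

We set
\begin{equation*}
\ph=\frac{\pi}{N+1},\qquad\omega=e^{i\ph} .
\end{equation*}
Note that $\omega^{N+1}=-1$, and that $\cos\ph>0$ because $N\ge2$. The imaginary part
$\theta$ of $\tau$ will be regarded as a point of the torus
$\mathbb T=\Lambda^*_\RR/2\pi\Lambda^*$.

\begin{lemma}\label{lloc}
Let $s_0\in D$ satisfy $\pr{\alpha}{s_0}\ne0$ for all $\alpha\in\Phi$. Then there is a
complex ball $\Omega$ centered at $\omega s_0$ on which, for small $h>0$,
\begin{equation*}
F(h\sigma)=\exp\bigl(h^{-N}f_h(\sigma)\bigr).
\end{equation*}
Here $f_h$ is holomorphic, and $f_h\to-G$ uniformly on $\Omega$ as $h\to0$.
\end{lemma}

\begin{proof}
Split $\Phi$ as above, with $K$ a neighborhood of $(\cos\ph)s_0$. Choose $\Omega$ with
$\re\Omega\subset K$, and so small that $\pr{\alpha}{\sigma}$ is bounded away from $0$ on
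$\Omega$ for each $\alpha$ in the finite multiset. The factor of $F(h\sigma)$ given by such
an $\alpha$ has a holomorphic logarithm equal to $\log h+O(1)$. For a full orthant, $h^N$
times the $k$-th term of \eqref{elog} tends to $-k^{-N-1}\prod_a\pr{w_a}{\sigma}^{-1}$. By
\eqref{edom} we may sum over $k$.
\end{proof}

\begin{lemma}\label{lglob}
Let $h\to0$ along a sequence, let $s_h\to s\in D$, and let $\theta_h\in\mathbb T$ be
arbitrary. Then
\begin{equation*}
\limsup\,h^N\log|F(hs_h+i\theta_h)|\le(\cos\ph)^{N+1}G(s).
\end{equation*}
If equality holds, then along a subsequence $\theta_h$ is represented by $hu_h$ with
$u_h\to\pm(\tan\ph)s$.
\end{lemma}

\begin{proof}
The factors given by the finite multiset are bounded, so only the full orthants matter.
Pass to a subsequence that realizes the upper limit. By a diagonal argument, we may also
assume that for every $k\ge1$ the ratio $\operatorname{dist}(k\theta_h,0)/h$ has a limit in
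$[0,\infty]$.

Suppose that this limit is infinite for a given $k$. Since the $w_a$ generate $\Lambda$, we get
\begin{equation*}
\max_a\,h^{-1}\bigl|1-e^{-k\pr{w_a}{hs_h+i\theta_h}}\bigr|\to\infty .
\end{equation*}
Then $h^N$ times the $k$-th term of \eqref{elog} tends to $0$. If this happens for all $k$,
then by \eqref{edom} the upper limit is at most $0$, and we are done.

Otherwise, the integers $k$ with a finite limit are the positive multiples of some $k_0$.
Passing to a further subsequence, we can represent $k_0\theta_h$ by $k_0hu_h$ with
$u_h\to u$. For $k$ divisible by $k_0$, the $k$-th term of \eqref{elog} multiplied by $h^N$
tends to $-k^{-N-1}\prod_a\pr{w_a}{s+iu}^{-1}$. By \eqref{edom}, the upper limit is at most
\begin{equation*}
-k_0^{-N-1}\re G(s+iu)
=-k_0^{-N-1}G(s)\cos\ph_1\dotsm\cos\ph_N\,\cos(\ph_1+\dots+\ph_N),
\end{equation*}
where $\ph_a=\arg\pr{w_a}{s+iu}\in(-\pi/2,\pi/2)$.

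Assume that this number is positive. Then there is $\ph_0\in(-\pi/2,\pi/2)$ such that
$\ph_0+\dots+\ph_N$ is an odd multiple of $\pi$, and the number equals
$k_0^{-N-1}G(s)\prod_{a=0}^N\cos\ph_a$. We have $\sum_a|\ph_a|\ge\pi$, and $\log\cos$ is strictly
concave and decreasing on $[0,\pi/2)$. Hence the product is at most $(\cos\ph)^{N+1}$, with
equality only if all $\ph_a$ equal $\ph$ or all equal $-\ph$. Thus equality in the lemma forces
$k_0=1$ and $u=\pm(\tan\ph)s$.
\end{proof}

\subsection{Asymptotics of the Euler Characteristic}

Call a point $\xi_0$ in the interior of $C$ \emph{generic} if $s(\xi_0)$ satisfies the
hypothesis of Lemma~\ref{lloc}. Since $0\notin\Phi$, almost every point of $C$ is generic.

\begin{proposition}\label{pasym}
Every generic $\xi_0$ is the center of a closed ball $B\subset C$ with the following property.
For small $h>0$ there are smooth functions $S_h\colon B\to\mathbb C$ such that
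\begin{equation}\label{eS}
S_h(\xi)\to\omega\,\psi(\xi),\qquad\nabla S_h(\xi)\to\omega\,s(\xi)
\end{equation}
uniformly as $h\to0$, and such that, uniformly for $\la\in\Lambda$ with $\xi=h^{N+1}\la\in B$,
\begin{equation}\label{easym}
\chi(\la)=c(\xi)\,h^{l(N+2)/2}\,e^{h^{-N}\re S_h(\xi)}
\Bigl(\cos\bigl(h^{-N}\im S_h(\xi)+\tfrac12l\ph\bigr)+o(1)\Bigr).
\end{equation}
Here $c(\xi)=2(2\pi)^{-l/2}\bigl(\det G''(s(\xi))\bigr)^{-1/2}$, the determinant being taken in a
basis of $\Lambda^*$.
\end{proposition}

\begin{proof}
Write $s=s(\xi)$. Since $G$ is homogeneous of degree $-N$ and $\omega^{N+1}=-1$, we have
\begin{equation*}
-G(\omega s)=\omega G(s),\qquad\nabla G(\omega s)=\xi,\qquad
-G''(\omega s)=\omega^{-1}G''(s).
\end{equation*}
So $\omega s$ is a nondegenerate critical point of $\pr{\xi}{\sigma}-G(\sigma)$, with critical value
$\omega\psi(\xi)$. By Lemma~\ref{lloc} and Cauchy's estimates, $f_h\to-G$ with all derivatives near
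$\omega s(\xi_0)$. By the inverse function theorem, for $\xi$ in a small ball $B$ and for small $h$,
the function $\pr{\xi}{\sigma}+f_h(\sigma)$ has a critical point $\sigma_h(\xi)$. It depends smoothly on
$\xi$ and tends to $\omega s(\xi)$ uniformly. Let $S_h(\xi)$ be the critical value. Then
$\nabla S_h=\sigma_h$, and \eqref{eS} follows.

Now put $\tau=h\re\sigma_h(\xi)+i\theta$ in the formula
\begin{equation*}
\chi(\la)=(2\pi)^{-l}\int_{\mathbb T}F(\tau)\,e^{\pr{\la}{\tau}}\,d\theta .
\end{equation*}
Consider first $\theta=h(\im\sigma_h+u)$ with $|u|\le\eta$. There the integrand is
\begin{equation*}
\exp\Bigl(h^{-N}\bigl(S_h(\xi)-\tfrac12f_h''(\sigma_h)(u,u)+O(|u|^3)\bigr)\Bigr).
\end{equation*}
The form $f_h''(\sigma_h)$ tends to $\omega^{-1}G''(s)$, whose real part is positive definite. Shrinking
$B$ if necessary, we fix $\eta>0$ so small that the cubic term is at most half of the real part of the
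quadratic term. Substitute $u=h^{N/2}v$ and use dominated convergence. The contribution of this region
to $\chi(\la)$ is then
\begin{equation*}
\tfrac12c(\xi)\,h^{l(N+2)/2}\,e^{h^{-N}S_h(\xi)}\bigl(\omega^{l/2}+o(1)\bigr).
\end{equation*}
The opposite region gives the complex conjugate, because $F$ has real coefficients. For small $\eta$
the two regions are disjoint, since $\im\sigma_h\to(\sin\ph)s\ne0$.

On the rest of $\mathbb T$ we apply Lemma~\ref{lglob} with $s_h=\re\sigma_h\to(\cos\ph)s$. Its bound
becomes $(\cos\ph)G(s)$, and equality requires $\theta/h\to\pm(\sin\ph)s$, which is excluded there. As $B$
is compact, there is $\eta'>0$ such that, for small $h$ and all $\xi\in B$,
\begin{equation*}
h^N\log|F(\tau)|\le(\cos\ph)G(s)-2\eta'
\end{equation*}
outside the two regions. We also have
\begin{equation*}
\re S_h(\xi)=(\cos\ph)G(s)+\pr{\xi}{\re\sigma_h}+o(1).
\end{equation*}
So the integrand is at most $\exp\bigl(h^{-N}(\re S_h(\xi)-\eta')\bigr)$ there, which is negligible.
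\end{proof}

A subset of $\Lambda$ has \emph{density zero} if it has $o(R^l)$ points in the ball of radius $R$
about the origin.

\begin{theorem}\label{tmain2}
Let $\nn$ be the positive part of $W_N$, $S_N$, $H_N$ or $K_N$, with $N\ge2$, and let $\varepsilon>0$.
Then the following hold for all dominant $\la\in\Lambda$ outside a set of density zero.

{\rm(i)} We have $b(\la)\ne0$ if and only if $\la\in C$.

{\rm(ii)} If $\la\in C$, then
\begin{equation*}
\Bigl(\cos\frac\pi{N+1}-\varepsilon\Bigr)\psi(\la)\le\log b(\la)
\le\bigl((1-2^{-N})^{1/(N+1)}+\varepsilon\bigr)\psi(\la).
\end{equation*}
\end{theorem}

\begin{proof}
The boundary of $C$ has measure zero. Hence, by Proposition~\ref{pout}, the weights $\la\notin C$ with
$b(\la)\ne0$ have density zero. It remains to prove (ii), since this also gives the other half of (i).

Put $R=h^{-N-1}$. Up to a set of arbitrarily small volume, the unit ball of $C$ is covered by finitely
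many balls $B$ as in Proposition~\ref{pasym}. So it suffices to show, for each such $B$, that (ii) fails
for only $o(R^l)$ dominant weights $\la\in RB$. Write $\la=R\xi$, so that $\psi(\la)=h^{-N}\psi(\xi)$.

For the upper bound, take $s\in D$. We have
\begin{equation*}
b(\la)\le\dim(\ext\nn)_\la\le
e^{h\pr{\la}{s}}\prod_{\alpha\in\Phi_+}\bigl(1+e^{-h\pr{\alpha}{s}}\bigr).
\end{equation*}
The logarithm of the product is expanded as in \eqref{elog}, now with alternating signs. It equals
$h^{-N}\bigl((1-2^{-N})G(s)+o(1)\bigr)$, uniformly on compact subsets of $D$. The choice
$s=(1-2^{-N})^{1/(N+1)}s(\xi)$ gives the upper bound for all $\la\in RB$ when $h$ is small.

For the lower bound, let $\Theta(\la)$ be the argument of the cosine in \eqref{easym}. When $\la$ is
replaced by $\la+w_1$, the point $\xi$ moves by $h^{N+1}w_1$. By \eqref{eS},
\begin{equation*}
\Theta(\la+w_1)-\Theta(\la)=h\bigl(\pr{w_1}{s(\xi)}\sin\ph+o(1)\bigr),
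\end{equation*}
which lies between two positive constants times $h$.

Fix $0<\eta<1$. Each coset $\la+\ZZ w_1$ meets $RB$ in an interval of $O(R)$ points. Along this interval,
$\Theta$ meets $O(hR)$ of the intervals on which $|\cos\Theta|<\eta$, and each of them contains
$O(\eta/h+1)$ of the points. There are $O(R^{l-1})$ cosets meeting $RB$. Hence $|\cos\Theta(\la)|<\eta$
for at most $O\bigl((\eta+h)R^l\bigr)$ points of $RB$, with a constant independent of $\eta$.

For all other points of $RB$, formulas \eqref{eS} and \eqref{easym} give
\begin{equation*}
\log|\chi(\la)|=\bigl(\cos\ph+o(1)\bigr)\psi(\la).
\end{equation*}
By \eqref{echi}, $b(\la)\ge|\chi(\la)|$ for dominant $\la$. Letting first $h\to0$ and then $\eta\to0$
completes the proof.
\end{proof}

For type $W$, a dominant weight lies in $C$ exactly when $\la_N\ge0$. Combining Theorems \ref{tred} and
\ref{tmain2}, we obtain:

\begin{corollary}
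Let $\dim\dd\ge2$, and let $\Pi$ be an irreducible finite-dimensional $\dd$-module. If
$\coh^\bullet(\dd,\Pi)=0$, then all the $\Wd$-modules $\T(\Pi,U_\la)$ have zero cohomology. Otherwise,
for all $\la$ outside a set of density zero, $\T(\Pi,U_\la)$ has nonzero cohomology if and only if
$\la_N\ge0$. In that case the logarithm of the total dimension of the cohomology lies between two
positive constants times $(\la_1\dotsm\la_N)^{1/(N+1)}$.
\end{corollary}

\begin{thebibliography}{CCMM}

\bibitem[BDK]{BDK}
B.~Bakalov, A.~D'Andrea and V.~G.~Kac,
\emph{Theory of finite pseudoalgebras},
Adv. Math. \textbf{162} (2001), 1--140.

\bibitem[BDK1]{BDK1}
B.~Bakalov, A.~D'Andrea and V.~G.~Kac,
\emph{Irreducible modules over finite simple Lie pseudoalgebras I. Primitive pseudoalgebras of type $W$ and $S$},
Adv. Math. \textbf{204} (2006), 278--346.

\bibitem[BKV]{BKV}
B.~Bakalov, V.~G.~Kac and A.~A.~Voronov,
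\emph{Cohomology of conformal algebras},
Comm. Math. Phys. \textbf{200} (1999), 561--598.

\bibitem[BD]{BD}
A.~Beilinson and V.~Drinfeld,
\emph{Chiral algebras},
Amer. Math. Soc., Providence, RI, 2004.

\bibitem[BF]{BF}
Y.~Billig and V.~Futorny,
\emph{Representations of Lie algebra of vector fields on a torus and chiral de Rham complex},
Trans. Amer. Math. Soc. \textbf{366} (2014), 4697--4731.

\bibitem[CCMM]{CCMM}
A.~Cabo-Bizet, D.~Cassani, D.~Martelli and S.~Murthy,
\emph{The asymptotic growth of states of the 4d $\mathcal N=1$ superconformal index},
arXiv:1904.05865.

\bibitem[D]{D}
V.~Dotsenko,
\emph{Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads},
arXiv:2311.18594.

\bibitem[FKK]{FKK}
B.~Feigin, A.~Kanel-Belov and A.~Khoroshkin,
\emph{On Noetherianity of tensor modules and homology of subalgebras of vector fields},
arXiv:2211.08510.

\bibitem[Fr]{Fr}
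I.~B.~Frenkel,
\emph{Two constructions of affine Lie algebra representations and boson-fermion correspondence in quantum field theory},
J. Funct. Anal. \textbf{44} (1981), 259--327.

\bibitem[Fu]{Fu}
D.~B.~Fuks,
\emph{Cohomology of infinite-dimensional Lie algebras},
Consultants Bureau, New York, 1986.

\bibitem[GL]{GL}
H.~Garland and J.~Lepowsky,
\emph{Lie algebra homology and the Macdonald--Kac formulas},
Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[Go]{Go}
L.~V.~Goncharova,
\emph{The cohomologies of Lie algebras of formal vector fields on the line},
Funct. Anal. Appl. \textbf{7} (1973), 91--97 and 194--203.

\bibitem[GW]{GW}
Z.~Gui and B.~R.~Williams,
\emph{Two-dimensional Virasoro algebras},
arXiv:2605.10549.

\bibitem[K]{K}
V.~G.~Kac,
\emph{Vertex algebras for beginners}, 2nd ed.,
Amer. Math. Soc., Providence, RI, 1998.

\bibitem[KR]{KR}
V.~G.~Kac and A.~K.~Raina,
\emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras},
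World Scientific, Singapore, 1987.

\bibitem[Kh]{Kh}
A.~Khoroshkin,
\emph{Characteristic classes of flags of foliations and Lie algebra cohomology},
arXiv:1303.1889.

\bibitem[Ko]{Ko}
B.~Kostant,
\emph{Lie algebra cohomology and the generalized Borel--Weil theorem},
Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[P]{P}
J.~Perchik,
\emph{Cohomology of Hamiltonian and related formal vector field Lie algebras},
Topology \textbf{15} (1976), 395--404.

\bibitem[W]{W}
E.~M.~Wright,
\emph{Asymptotic partition formulae I. Plane partitions},
Quart. J. Math. \textbf{2} (1931), 177--189.

\end{thebibliography}

\end{document}
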